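\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eee}{{\rm e}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\conv}{\operatorname{conv}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Poisson zero cells and the law of large numbers]{Face numbers of Poisson zero cells and the law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

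\begin{abstract}
Kabluchko used the saddle point method to find the asymptotics, as $d\to\infty$, of the expected number of faces of fixed codimension of the $d$-dimensional Poisson zero cell and of its power-law analogues. We show that these expectations are, up to explicit factors, moments of a sum of independent positive random variables. The asymptotics then follow from the law of large numbers.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Poisson zero cells and random cones}
Consider a stationary and isotropic Poisson hyperplane tessellation of $\R^d$ and let $\mathcal Z_d$ be its \textit{zero cell}, the cell containing the origin. Write $f_\ell(P)$ for the number of $\ell$-dimensional faces of a polytope $P$. Kabluchko~\cite{K20,K21} showed that $\E f_{d-k}(\mathcal Z_d)=\pi^k A[d,k]/k!$ for $k\in\{0,\ldots,d\}$, where
\begin{equation}\label{eq:A}
A[d,k] := \frac{d!}{(d-k)!}\,\frac 1\pi \int_{\R} \frac{(\frac\pi2+\ii u)^{d-k}}{(\cosh u)^{d+1}}\,\dd u,
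\qquad d\in\N_0,\quad k\in\Z,\quad k\leq d.
\end{equation}
The value $k=-1$ also has a geometric meaning. By~\cite[Theorem~2.5]{K20}, the cone generated by $d$ independent uniform points on a half-sphere in $\R^d$ has expected solid angle
$$
\frac{\sqrt\pi\,\Gamma(\frac{d+1}2)}{2\pi^d\,\Gamma(\frac{d+2}2)}\,d^2A[d-1,-1],
$$
if the full angle is $1$. The purpose of this note is to give a short proof of the following result~\cite[Theorem~1.1]{K23} and of its extension to Poisson polyhedra. As usual, $1/\Gamma$ is zero at $0,-1,-2,\ldots$.

\begin{theorem}[Kabluchko]\label{theo:A}
If $k\in\Z$ is fixed, then
$$
\lim_{d\to\infty}\frac{A[d,k]}{d^{3k/2}}=\frac{1}{6^{k/2}\,\Gamma(\frac k2+1)}.
$$
\end{theorem}

In particular, $\E f_{d-1}(\mathcal Z_d)\sim\sqrt{2\pi/3}\,d^{3/2}$, and the above angle is asymptotic to $\sqrt3\,\pi^{-d}$. The first relation was recently applied to ranking algorithms by Bodini~\cite{Bodini}.

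\subsection{Poisson polyhedra}
Fix $\alpha>0$ and denote by $\Pi_{d,\alpha}$ the Poisson process on $\R^d\setminus\{0\}$ with intensity $\|x\|^{-d-\alpha}$. Almost surely, $\conv\Pi_{d,\alpha}$ is a simplicial polytope with the origin in its interior~\cite{KMTT}. For $\alpha=1$ it is distributed as the polar of $\mathcal Z_d$, up to a dilation~\cite{KTZ}. The high-dimensional behavior of its face numbers was first studied by H\"orrmann, Hug, Reitzner and Th\"ale~\cite{HHRT}. The exact asymptotics were found in~\cite[Theorem~1.5]{K23} and involve the constants
$$
c_\alpha:=\frac{\alpha\sqrt\pi\,\Gamma(\frac\alpha2)}{\Gamma(\frac{\alpha+1}2)},
\qquad
\mu_\alpha:=\frac{\alpha}{2\alpha+4}.
$$

\begin{theorem}[Kabluchko]\label{theo:poly}
If $\alpha>0$ and $k\in\N$ are fixed, then
$$
\E f_{k-1}(\conv\Pi_{d,\alpha})\sim\frac{(c_\alpha d)^k}{k!}\cdot\frac{(\mu_\alpha d)^{\alpha k/2}}{\Gamma(\frac{\alpha k}2+1)},
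\qquad d\to\infty.
$$
\end{theorem}

We start from the same exact formula as~\cite{K23}. Let $F(y):=\int_{-\pi/2}^y(\cos z)^{\alpha-1}\dd z$, a holomorphic function on the strip $|\Re y|<\pi/2$ with $2\alpha F(0)=c_\alpha$, and put
\begin{equation}\label{eq:J}
J_n(p):=\frac1\pi\int_\R\left(\frac{\alpha F(\ii u)}{(\cosh u)^\alpha}\right)^{n}\frac{\dd u}{(\cosh u)^{2p+1}},
\qquad n\in\N_0,\quad p\geq0.
\end{equation}
In this notation, Equation~(6.32) of~\cite{K21} reads
\begin{equation}\label{eq:exact}
\E f_{k-1}(\conv\Pi_{d,\alpha})=\binom dk c_\alpha^k\,J_{d-k}\Bigl(\frac{\alpha k}2\Bigr),
\qquad k\in\{1,\ldots,d\}.
\end{equation}

\subsection{Face numbers as moments}
Let $\gamma_a$ denote a Gamma random variable with density $t^{a-1}\eee^{-t}/\Gamma(a)$, $t>0$. Let $R$ have density $\alpha t^{\alpha-1}$ on $(0,1)$, and let $X_1,X_2,\ldots$ be copies of
$$
X:=R(1-R)\,\gamma_{(\alpha+1)/2}.
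$$
Here $R$ and $\gamma_{(\alpha+1)/2}$ are independent, as are all the summands in the next statement.

\begin{proposition}\label{prop:moment}
For all $\alpha>0$, $n\in\N_0$ and $p\geq0$,
$$
J_n(p)=\frac{1}{\Gamma(p+1)}\,\E\Bigl(X_1+\ldots+X_n+\frac{\gamma_{p+1}}4\Bigr)^{p}.
$$
\end{proposition}

This explains the form of Theorem~\ref{theo:poly}: the Gamma factor is already present in every finite dimension, and $\mu_\alpha$ is the mean of $X$.

\begin{example}
For $\alpha=1$ we have $c_1=\pi$ and $\E X=1/6$. Taking $k=2$ in~\eqref{eq:exact}, we recover the known value (see~\cite{KTZ})
$$
\E f_{d-2}(\mathcal Z_d)=\binom d2\pi^2\Bigl(\frac{d-2}6+\frac12\Bigr)=\frac{\pi^2}2\binom{d+1}3.
$$
\end{example}

Let us compare the argument with earlier work. In~\cite{K23}, the path of integration in~\eqref{eq:J} is deformed so that it passes around a singularity, which needs decay estimates in three ranges of $\alpha$. The integrand is then expanded locally and bounded globally, the saddle point method is applied with the saddle located at the singularity, and the limit is evaluated by Hankel's formula. Our proof of Theorem~\ref{theo:poly}, and of Theorem~\ref{theo:A} for $k\geq0$, has none of these steps. Proposition~\ref{prop:moment} comes from a substitution and Fourier inversion, and the only asymptotic tool is the law of large numbers. For $k<0$ in Theorem~\ref{theo:A} we keep from~\cite{K23} the shift to the imaginary axis. In this case there is no singularity, and dominated convergence suffices.

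The idea of reading an oscillatory integral for face numbers as a convolution of probability laws was used by Donoho~\cite{Donoho} and Donoho and Tanner~\cite{DT} for the internal angles of regular simplices. We are not aware of an earlier occurrence of Proposition~\ref{prop:moment}.

Both theorems are proved in Sections~\ref{subsec:moment}--\ref{subsec:A}. Section~\ref{subsec:exact} is a supplement, not needed by a reader who accepts~\eqref{eq:exact} as~\cite{K23} does. It derives that formula directly, without the theory of beta' simplices developed in~\cite{KTZ,K21}.

\section{Proofs}

\subsection{Proof of Proposition~\ref{prop:moment}}\label{subsec:moment}
For real $y\in(-\frac\pi2,\frac\pi2)$, substitute $\tan z=(\sin y-r)/\cos y$ in the definition of $F$. Then $\cos^2z=\cos^2y/(1-2r\sin y+r^2)$ and $\dd z=-\cos^2z\,\dd r/\cos y$, so that
\begin{equation}\label{eq:subst}
\frac{\alpha F(y)}{(\cos y)^\alpha}
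=\int_0^\infty\frac{\alpha\,\dd r}{(1-2r\sin y+r^2)^{\frac{\alpha+1}2}}
=\int_0^1\frac{\alpha t^{\alpha-1}\,\dd t}{\bigl(1-2t(1-t)(1+\sin y)\bigr)^{\frac{\alpha+1}2}},
\end{equation}
where $t=1/(1+r)$. All three expressions are holomorphic on the domain $\{|\Re y|<\frac\pi2,\ |\Re\sin y|<1\}$, where the bases of the powers have positive real part. Hence~\eqref{eq:subst} also holds for $y=\ii u$, $u\in\R$. Since $\E\eee^{z\gamma_a}=(1-z)^{-a}$ for $\Re z<1$, it says that
\begin{equation}\label{eq:mgf}
\frac{\alpha F(\ii u)}{(\cosh u)^\alpha}=\E\,\eee^{2(1+\ii x)X},
\qquad x:=\sinh u.
\end{equation}
Note that $\E\eee^{2X}<\infty$ because $R(1-R)\leq1/4$.

Next, $(1+x^2)^{-p-1}$ is the characteristic function of the difference of two independent copies of $\gamma_{p+1}$, and it is integrable. Computing the density of this difference at $2w\geq0$ by Fourier inversion and by convolution gives
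$$
\frac1{2\pi}\int_\R\frac{\eee^{2\ii xw}\,\dd x}{(1+x^2)^{p+1}}
=\frac{\eee^{-2w}}{\Gamma(p+1)^2}\int_0^\infty t^p(t+2w)^p\eee^{-2t}\,\dd t.
$$
After the substitution $s=2t$, this becomes
\begin{equation}\label{eq:fourier}
\frac1\pi\int_\R\frac{\eee^{2(1+\ii x)w}\,\dd x}{(1+x^2)^{p+1}}
=\frac{\E(w+\gamma_{p+1}/4)^p}{\Gamma(p+1)}.
\end{equation}
Put $w=X_1+\ldots+X_n$ and take expectations. Fubini's theorem applies because $\E\eee^{2X}<\infty$. By~\eqref{eq:mgf} and $\dd x=\cosh u\,\dd u$, the left-hand side turns into $J_n(p)$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{theo:poly}}
The mean of $X$ is
$$
\E X=\Bigl(\frac\alpha{\alpha+1}-\frac\alpha{\alpha+2}\Bigr)\frac{\alpha+1}2=\mu_\alpha.
$$
By the law of large numbers, $Y_n:=(X_1+\ldots+X_n+\gamma_{p+1}/4)/n\to\mu_\alpha$ almost surely. Minkowski's inequality gives $\|Y_n\|_{p+1}\leq\|X\|_{p+1}+\|\gamma_{p+1}\|_{p+1}<\infty$, so the variables $Y_n^p$ are uniformly integrable and $\E Y_n^p\to\mu_\alpha^p$. By Proposition~\ref{prop:moment},
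\begin{equation}\label{eq:J_asympt}
J_n(p)\sim\frac{(\mu_\alpha n)^p}{\Gamma(p+1)},\qquad n\to\infty,
\end{equation}
for every $p\geq0$. Now take $n=d-k$ and $p=\alpha k/2$, and use~\eqref{eq:exact}. \hfill$\Box$

\subsection{Proof of Theorem~\ref{theo:A}}\label{subsec:A}
For $\alpha=1$ we have $F(\ii u)=\frac\pi2+\ii u$ and $\mu_1=1/6$. Thus, if $k\geq0$, then $A[d,k]=\frac{d!}{(d-k)!}J_{d-k}(k/2)$ and the claim is~\eqref{eq:J_asympt}.

Let $k=-m$ with $m\in\N$. The integrand in~\eqref{eq:A} is $h(\frac\pi2+\ii u)$, where $h(z):=z^{m-1}(z/\sin z)^{d+1}$. On the strip $|\Re z|<\pi$ the function $h$ is holomorphic, and it decays exponentially because $|\sin z|\geq|\sinh\Im z|$. By Cauchy's theorem,
\begin{equation}\label{eq:negative}
A[d,-m]=\frac{d!}{(d+m)!}\,\frac{\ii^{m-1}}\pi\int_\R u^{m-1}\Bigl(\frac u{\sinh u}\Bigr)^{d+1}\dd u.
\end{equation}
Substitute $u=t/\sqrt{d+1}$. Then $(u/\sinh u)^{d+1}$ converges to $\eee^{-t^2/6}$. For $d\geq m$ it is at most $(1+\frac{t^2}{6m})^{-m}$, by $(\sinh u)/u\geq1+u^2/6$ and Bernoulli's inequality. Dominated convergence and the reflection formula give
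$$
\lim_{d\to\infty}d^{3m/2}A[d,-m]
=\frac{\ii^{m-1}}\pi\int_\R t^{m-1}\eee^{-t^2/6}\,\dd t
=\frac{\sin\frac{\pi m}2}{\pi}\,6^{m/2}\,\Gamma\Bigl(\frac m2\Bigr)
=\frac{6^{m/2}}{\Gamma(1-\frac m2)},
$$
where all terms vanish if $m$ is even. \hfill$\Box$

\begin{remark}
For Theorem~\ref{theo:A} alone one can even do without Proposition~\ref{prop:moment}. Two integrations by parts in~\eqref{eq:A} give the recurrence $A[d+2,k]-A[d,k]=(d+1)^2A[d,k-2]$ of~\cite{K20}. Since $A[0,0]=A[1,0]=1$, and $A[d,-2]=0$ by~\eqref{eq:negative}, we get $A[d,0]=1$. If $k\geq1$ and $A[d,k-2]\sim a\,d^{3(k-2)/2}$ with $a>0$, then summing the recurrence yields $A[d,k]\sim\frac a{3k}\,d^{3k/2}$. So the cases $k=-1$ and $k=0$ imply all cases $k\geq1$.
\end{remark}

\subsection{A direct proof of formula~\texorpdfstring{\eqref{eq:exact}}{(1.3)}}\label{subsec:exact}
We count the faces of the polar polytope by their highest vertices, a classical device for simple polytopes; see~\cite[Section~3.4]{Ziegler}. Put $n:=d-k$ and $\Lambda:=(0,\infty)^n\times\R^k$. Let $N,N_0,N_1,\ldots$ be independent standard normal variables, $b:=\E[N^\alpha\ind_{\{N>0\}}]$ and $\omega_d:=2\pi^{d/2}/\Gamma(\frac d2)$. For $y\in\R^d$ let $w(y):=\prod_iy_i^{\alpha-1}$ if all $y_i>0$, and $w(y):=0$ otherwise.

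\smallskip
\noindent\textit{Step 1: Counting.}
Let $(t_i)_{i\geq1}$ be a Poisson process on $(0,\infty)$ with intensity $\alpha t^{\alpha-1}$ and, independently, let $G_0,G_1,\ldots$ be independent standard Gaussian vectors in $\R^d$. The points $G_i/t_i$, $i\geq1$, form an isotropic Poisson process with $r^{-\alpha}\E\|G_1\|^\alpha$ points outside the ball of radius $r$ on average, that is, a dilate of $\Pi_{d,\alpha}$. The polar of their convex hull is the simple polytope
$$
Z:=\{x\in\R^d:\langle G_i,x\rangle\leq t_i\text{ for all }i\geq1\}.
$$
Hence the left-hand side of~\eqref{eq:exact} equals $\E f_n(Z)$. Note that $\P[x\in Z]=\eee^{-b\|x\|^\alpha}$.

Almost surely, exactly $d$ constraints are tight at each vertex of $Z$, and each face has a unique vertex maximizing $\langle G_0,\cdot\rangle$. Given a vertex, order its $d$ constraints, let $M$ be the matrix whose rows are the corresponding vectors $G_i$, and define $\lambda$ by $G_0=M^\top\lambda$. The vertex is the maximizer on the $n$-face determined by the last $k$ constraints if and only if $\lambda\in\Lambda$. Every $n$-face arises in this way from $n!\,k!$ ordered $d$-tuples of constraints.

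Apply the Mecke formula~\cite[Corollary~3.2.3]{SW} to these tuples, and write their vector of $t$-coordinates as $Mx$, where $x$ is the vertex. With $M$ now a standard Gaussian matrix independent of $G_0$, we obtain
$$
n!\,k!\,\E f_n(Z)=\alpha^d\int_{\R^d}\eee^{-b\|x\|^\alpha}\,\E\bigl[|\det M|\,w(Mx)\ind_\Lambda(\lambda)\bigr]\dd x.
$$
Denote the columns of $M$ by $y,z_2,\ldots,z_d$. Rotation invariance and polar coordinates give
\begin{equation}\label{eq:mecke}
n!\,k!\,\E f_n(Z)=\frac{\alpha^{d-1}\omega_d\,(d-1)!}{b^d}\,K,
\qquad
K:=\E\bigl[|\det M|\,w(y)\ind_\Lambda(\lambda)\bigr].
\end{equation}

\smallskip
\noindent\textit{Step 2: Gaussian integration.}
Given $M$, the vector $\lambda$ has density $(2\pi)^{-d/2}|\det M|\,\eee^{-\|M^\top\lambda\|^2/2}$, so the determinant enters $K$ squared. Fix $\lambda$ and $y$, and put $\Sigma:=I+\lambda\lambda^\top$, so that $\det\Sigma=1+\|\lambda\|^2$. The factor $\eee^{-\langle\lambda,z_j\rangle^2/2}$ turns the law of $z_j$ into $(\det\Sigma)^{-1/2}$ times the law of $\Sigma^{-1/2}z_j$. Moreover,
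$$
\E\det(y,\Sigma^{-1/2}z_2,\ldots,\Sigma^{-1/2}z_d)^2
=\frac{\E\det(\Sigma^{1/2}y,z_2,\ldots,z_d)^2}{\det\Sigma}
=\frac{(d-1)!\,\langle y,\Sigma y\rangle}{\det\Sigma}.
$$
Therefore,
$$
K=\frac{(d-1)!}{(2\pi)^d}\int_\Lambda\int_{\R^d}w(y)\,\langle y,\Sigma y\rangle\,\eee^{-\langle y,\Sigma y\rangle/2}\,\dd y\,\frac{\dd\lambda}{(1+\|\lambda\|^2)^{\frac{d+1}2}}.
$$
By homogeneity, $\int w(y)\eee^{-s\langle y,\Sigma y\rangle/2}\dd y$ is proportional to $s^{-\alpha d/2}$. Differentiation at $s=1$ shows that the factor $\langle y,\Sigma y\rangle$ in front of the exponential may be replaced by $\alpha d$. By the duplication formula, $\omega_d(d-1)!/(2\pi)^d=2/\omega_{d+1}$. Since $\frac2{\omega_{d+1}}(1+\|\lambda\|^2)^{-(d+1)/2}$ is the density of the Cauchy vector $(N_1,\ldots,N_d)/|N_0|$, Equation~\eqref{eq:mecke} becomes
$$
\E f_n(Z)=\binom dk\frac{\alpha^d}{b^d}\int_{\R^d}w(y)\,\eee^{-\|y\|^2/2}\,
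\E\Bigl[\eee^{-(\sum_iy_iN_i)^2/(2N_0^2)}\ind_{\{N_1,\ldots,N_n>0\}}\Bigr]\dd y.
$$

\smallskip
\noindent\textit{Step 3: Factorization.}
The ratio $N/N_0$ is standard Cauchy, so for $s\in\R$,
$$
\E\eee^{-s^2/(2N_0^2)}=\E\eee^{\ii sN/N_0}=\frac1\pi\int_\R\frac{\eee^{\ii sx}\,\dd x}{1+x^2}.
$$
Using this with $s=\sum_iy_iN_i$ and applying Fubini's theorem, we get
\begin{equation}\label{eq:factor}
\E f_n(Z)=\binom dk\frac1\pi\int_\R\varphi_+(x)^n\varphi(x)^k\,\frac{\dd x}{1+x^2},
\end{equation}
where
$$
\varphi_+(x):=\frac\alpha b\int_0^\infty v^{\alpha-1}\eee^{-v^2/2}\,\E\bigl[\eee^{\ii xvN}\ind_{\{N>0\}}\bigr]\dd v
$$
and $\varphi$ is defined in the same way without the indicator. Writing the value of $N$ as $rv$ gives
$$
\varphi_+(x)=\frac{\alpha}{b\sqrt{2\pi}}\int_0^\infty\!\!\int_0^\infty v^\alpha\eee^{-v^2(1-2\ii rx+r^2)/2}\,\dd v\,\dd r
=\int_0^\infty\frac{\alpha\,\dd r}{(1-2\ii rx+r^2)^{\frac{\alpha+1}2}}.
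$$
Thus $\varphi_+(\sinh u)=\alpha F(\ii u)/(\cosh u)^\alpha$ by~\eqref{eq:subst}. Finally, $\E\eee^{\ii xvN}=\eee^{-x^2v^2/2}$ implies $\varphi(x)=\varphi(0)(1+x^2)^{-\alpha/2}$, and $\varphi(0)=2\varphi_+(0)=c_\alpha$. The substitution $x=\sinh u$ now turns~\eqref{eq:factor} into~\eqref{eq:exact}. \hfill$\Box$

\end{document}
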